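\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\bSP}{\overline{\mathrm{SP}}{}}
\newcommand{\bD}{\overline{D}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

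\title[A complex oriented splitting for commuting elements]
{A complex oriented splitting for spaces of commuting elements in unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem, G\'omez and Gritschacher proved that a Miller type filtration of $\Hom(\Z^n,U(m))$ splits stably once $m!$ is inverted, and asked if the splitting holds in integral homology. We show that for $n=2$ the filtration splits over the complex bordism spectrum, with no primes inverted, and that for $n\geq 3$ the splitting fails in mod-$p$ homology for every prime $p\leq m$. We determine the primes at which each individual subquotient splits off in homology, and we show that the coefficients in both splitting theorems are optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Miller \cite{Miller} filtered the unitary group $U(m)$ by the number of eigenvalues different from $1$ and proved that this filtration splits stably. Adem, G\'omez and Gritschacher \cite{AGG} extended the filtration to the space
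\[
Y=\Hom(\Z^n,U(m))
\]
of commuting $n$-tuples. Let $I$ be the set of subsets of $\{1,\dots,n\}$, and let $\mathcal P$ be the set of families $\lambda=(\lambda_a)_{a\in I}$ of non-negative integers with sum $m$. Each $\lambda\in\mathcal P$ determines a closed subspace $F^\lambda Y\subseteq Y$ and a collapse map
\[
\zeta_\lambda\co F^\lambda Y_+\to W_\lambda:=U(m)_+\wedge_{U(\lambda)}\bigwedge_{a\in I}C_{|a|}(\uf_{\lambda_a})^+\, .
\]
Here $U(\lambda)=\prod_a U(\lambda_a)$, and $C_d(\uf_k)^+$ is the one-point compactification of the space of commuting $d$-tuples in the Lie algebra $\uf_k$. The main theorem of \cite{AGG} is a stable equivalence $Y_+\simeq\bigvee_\lambda W_\lambda$ after inverting $m!$. More precisely, $\zeta_\lambda$ has a stable section after inverting the primes $p\leq\max\{\lambda_a\mid |a|\geq 2\}$ \cite[Theorem 4.1]{AGG}.

Gritschacher and Hone \cite{GH} have since shown that for $n\geq 2$ the homology of $Y$ has $p$-torsion exactly when $p\leq m$. Thus all of the torsion is lost in this splitting. It was asked in the introduction of \cite{AGG} whether there is nevertheless an isomorphism
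\begin{equation}\label{eq:question}
H_*(Y;\Z)\cong\bigoplus_{\lambda\in\mathcal P}\tilde H_*(W_\lambda;\Z)\,,
\end{equation}
and supporting calculations were reported for $n=2$ and $m=2,3$. In this paper we answer the question for all $n$ and $m$.

Let $E$ be a homotopy commutative ring spectrum. An \emph{$E$-section} of $\zeta_\lambda$ is a stable map $W_\lambda\to E\wedge F^\lambda Y_+$ which lifts the unit map $W_\lambda\to E\wedge W_\lambda$ up to homotopy. We say that the filtration \emph{splits over $E$} if every $\zeta_\lambda$ has an $E$-section. Our first result removes the localisation for commuting pairs.

\begin{thmintro}\label{thm:A}
For every $m$ the filtration of $\Hom(\Z^2,U(m))$ splits over the complex bordism spectrum $MU$, and there is an equivalence of $MU$-modules
\[
MU\wedge\Hom(\Z^2,U(m))_+\simeq\bigvee_{\lambda\in\mathcal P}MU\wedge W_\lambda\, .
\]
\end{thmintro}

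The splitting therefore holds in integral homology, in complex $K$-theory and in every other complex oriented theory. It is also compatible with the conjugation action. In particular, it decomposes $H^*_{U(m)}(\Hom(\Z^2,U(m));\Z)$ as a module over $H^*(BU(m);\Z)$. A presentation of this ring was found by Gritschacher \cite{G26}.

For general $n$ we can decide the question one subquotient at a time.

\begin{thmintro}\label{thm:B}
Let $n,m\geq 1$, let $\lambda\in\mathcal P$ and let $p$ be a prime. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The map $\zeta_\lambda$ has an $MU_{(p)}$-section.
\item The map $\zeta_\lambda$ is surjective on reduced homology with $\F_p$-coefficients.
\item One has $\lambda_a<p$ for every $a\in I$ with $|a|\geq 3$.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{cor:C}
An isomorphism \eqref{eq:question} exists if and only if $n\leq 2$ or $m\leq 1$. If $n\geq 3$, then for every prime $p\leq m$
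\[
\dim H_*(Y;\F_p)<\sum_{\lambda\in\mathcal P}\dim\tilde H_*(W_\lambda;\F_p)\, .
\]
\end{corintro}

It was shown in \cite[Theorem 5.1]{AGG} that, for $n\geq 2$ and $m=p$, the projection of $Y_+$ onto the top subquotient $C_n(\uf_m)^+$ has no stable section at $p$. Our last theorem extends this to all $m\geq p$. It also shows that $MU$ is the universal choice in Theorem \ref{thm:A}, and that for $n\geq 3$ no choice of coefficients avoids inverting $m!$.

\begin{thmintro}\label{thm:D}
Let $E$ be a homotopy commutative ring spectrum.
\begin{enumerate}[\upshape(1)]
\item The filtration of $\Hom(\Z^2,U(m))$ splits over $E$ for all $m$ if and only if $E$ is complex orientable.
\item Let $n\geq 3$ and $m\geq 1$. The filtration of $\Hom(\Z^n,U(m))$ splits over $E$ if and only if $m!$ is a unit in $\pi_0E$.
\item Let $n\geq 2$ and let $p\leq m$ be a prime. Then $Y_+$ and $\bigvee_\lambda W_\lambda$ are not stably equivalent at $p$, and the projection $Y_+\to C_n(\uf_m)^+$ has no stable section at $p$.
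\end{enumerate}
\end{thmintro}

A connection between \eqref{eq:question} and Steenrod's splitting of the homology of symmetric products \cite[Section 22]{Steenrod} was suggested in \cite{AGG}, and our proof of Theorem \ref{thm:A} is modelled on Dold's transfer proof of that splitting \cite{Dold}. In place of the transfers we use Gysin maps for Laumon's global version of the Grothendieck--Springer map \cite{Laumon}. The same correspondences define the product in the cohomological Hall algebra of torsion sheaves on a curve (see e.g.\ \cite{JL}). For the negative results we build on the comparison with symmetric products of spheres in \cite[Section 5]{AGG}. We combine it with Segal's model of connective $K$-theory \cite{Segal}, whose rank filtration was related to commuting varieties by Gritschacher \cite{G24}.

\subsection{Organisation of the paper}
Section \ref{sec:filtration} recalls the filtration and the results of \cite{AGG} that we use. In Section \ref{sec:splitting} we prove Theorem \ref{thm:A} and the positive half of Theorem \ref{thm:B}. The other half and Corollary \ref{cor:C} are proved in Section \ref{sec:negative}, and Theorem \ref{thm:D} in Section \ref{sec:optimal}. Appendix \ref{sec:normal} contains the facts about normal matrices that are needed along the way.

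\section{The filtration of $\Hom(\Z^n,U(m))$}\label{sec:filtration}

\subsection{Labelled decompositions}
For a compact Hausdorff space $Z$ let $D_m(Z)$ be the set of families $(V_z)_{z\in Z}$ of pairwise orthogonal subspaces with sum $\C^m$, topologised as a quotient of $U(m)\times Z^m$. This is a compact Hausdorff $U(m)$-space, and it is a homotopy functor of $Z$. We call $z$ an \emph{eigenvalue} of multiplicity $\dim V_z$, and we always count eigenvalues with multiplicity. They define a map to the symmetric product,
\[
s\co D_m(Z)\to\SP^m(Z)\, .
\]
If $Z$ is based, let $R_kD_m(Z)$ be the subspace where at most $k$ eigenvalues differ from the basepoint. We put
\[
\bD_m(Z)=D_m(Z)/R_{m-1}D_m(Z)\,,\qquad \bSP^m(Z)=\SP^m(Z)/\SP^{m-1}(Z)\,,
\]
both of which are $S^0$ when $m=0$. Write $\T^n=(S^1)^n$. Simultaneous diagonalisation gives equivariant homeomorphisms
\[
Y=\Hom(\Z^n,U(m))\cong D_m(\T^n)\,,\qquad C_d(\uf_k)^+\cong\bD_k(S^d)\, .
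\]

\subsection{Subquotients of the filtration}
The \emph{type} of $t\in\T^n$ is the set $\{j\mid t_j\neq 1\}\in I$. For $a\in I$ let $\T^a$ be the subtorus of points whose type is contained in $a$, let $S^a=\bigwedge_{j\in a}S^1$, and let $c_a\co\T^n_+\to S^a$ be the projection. Then $c_a(t)$ differs from the basepoint if and only if the type of $t$ contains $a$.

Let $Y_\lambda\subseteq Y$ consist of the points having exactly $\lambda_a$ eigenvalues of type $a$ for every $a$. Its closure $F^\lambda Y$ is the image of the map
\begin{equation}\label{eq:blocksum}
U(m)\times_{U(\lambda)}\prod_{a\in I}D_{\lambda_a}(\T^a)\to Y
\end{equation}
given by block sum and conjugation. The maps $c_a$ identify $Y_\lambda^+$ with
\[
W_\lambda=U(m)_+\wedge_{U(\lambda)}\bigwedge_{a\in I}\bD_{\lambda_a}(S^a)\,,
\]
and $\zeta_\lambda$ is the collapse onto $Y_\lambda^+$. Put $f(\lambda)=\sum_a\lambda_a|a|$ and $F^kY=\bigcup_{f(\lambda)\leq k}Y_\lambda$. Then $F^\lambda Y\setminus Y_\lambda$ lies in $F^{f(\lambda)-1}Y$, and by \cite[Section 3]{AGG} there are equivariant cofibre sequences of finite complexes
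\begin{equation}\label{eq:cofibre}
F^{k-1}Y_+\to F^kY_+\to\bigvee_{f(\lambda)=k}W_\lambda\, .
\end{equation}

\subsection{Equivariant sections}
Equivariance for spectra is meant in the Borel sense: a $G$-equivariant spectrum, or $MU$-module, is a functor from $BG$ to the $\infty$-category of spectra, or of $MU$-modules. An equivariant map is then an equivalence as soon as its underlying map is one. Let
\[
\zeta_{k,d}\co D_k(\T^d)_+\to\bD_k(S^d)
\]
be the projection of $\Hom(\Z^d,U(k))_+$ onto its top subquotient.

\begin{lemma}[{\cite[Section 4.3]{AGG}}]\label{lem:AGG}
The map $\zeta_{k,d}$ has a $U(k)$-equivariant stable section after inverting $k!$. If $d\leq 1$, then no primes need to be inverted.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial, and the case $d=1$ is the equivariant form of Miller's theorem \cite{Crabb,Miller}. In general let $T\subseteq U(k)$ be the diagonal torus, with Lie algebra $\mathfrak t$. The composite
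\[
(U(k)/T)_+\wedge_{\Sigma_k}(T^d)_+\to(U(k)/T)_+\wedge_{\Sigma_k}(\mathfrak t^d)^+\to C_d(\uf_k)^+
\]
factors equivariantly through $\zeta_{k,d}$. The first map has an equivariant stable section \cite[proof of Lemma 4.6]{AGG}, and the second is an isomorphism on $\Z[1/k!]$-homology \cite[Lemma A.3]{AGG}.
\end{proof}

\begin{lemma}\label{lem:induce}
Let $E$ be obtained from $MU$ by inverting a set of primes. Suppose that for every $a\in I$ the map $E\wedge\zeta_{\lambda_a,|a|}$ of $U(\lambda_a)$-equivariant $E$-modules has a section. Then $\zeta_\lambda$ has an $E$-section.
\end{lemma}

\begin{proof}
Smash the sections together over $E$, smash with $U(m)_+$, and take homotopy orbits for $U(\lambda)$. These agree with strict orbits, as $U(\lambda)$ acts freely on $U(m)$. We obtain an $E$-section of the projection from the source of \eqref{eq:blocksum} to $W_\lambda$, and this projection factors through $\zeta_\lambda$.
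\end{proof}

\section{The splitting for commuting pairs}\label{sec:splitting}

In this section $n=2$, except in Corollary \ref{cor:sections}. We fix a complex structure on $X=\T^2$, so that $Y=D_m(X)$ with $X$ a Riemann surface.

\subsection{Sketch of idea}
The homology of a symmetric product is split by summing over all ways of dividing $m$ points into groups of prescribed sizes. In $D_m(X)$ a multiple eigenspace can be divided in infinitely many ways, so the sum has to become a Gysin map, and this calls for manifolds. Now a point of $D_m(X)$ is a normal matrix with eigenvalues in $X$. Since $X$ is a Riemann surface, one can also speak of arbitrary matrices with eigenvalues in $X$. These form a complex manifold, and so do the matrices equipped with an invariant flag. Forgetting the flag is a proper holomorphic map between manifolds of the same dimension. Its Gysin map is the transfer we need.

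\subsection{Statement and corollaries}
We prove the following equivariant statement.

\begin{theorem}\label{thm:splitting}
There are maps $\theta_\lambda\co MU\wedge Y_+\to MU\wedge W_\lambda$ of $U(m)$-equivariant $MU$-modules such that, for every $k$, their restrictions define an equivalence
\[
\Theta_k\co MU\wedge F^kY_+\to\bigvee_{f(\lambda)\leq k}MU\wedge W_\lambda\, .
\]
\end{theorem}

The case $k=2m$ and the next corollary together give Theorem \ref{thm:A}. The corollary also shows that (iii) implies (i) in Theorem \ref{thm:B}.

\begin{corollary}\label{cor:sections}
Let $n$ be arbitrary and $\lambda\in\mathcal P$. Let $E$ be obtained from $MU$ by inverting the primes $p$ such that $p\leq\lambda_a$ for some $a$ with $|a|\geq 3$. Then $\zeta_\lambda$ has an $E$-section.
\end{corollary}

\begin{proof}
In the situation of Theorem \ref{thm:splitting}, the map $\Theta_{2m-1}^{-1}\circ(\theta_\mu)_{f(\mu)<2m}$ is an equivariant retraction of $MU\wedge Y_+$ onto $MU\wedge F^{2m-1}Y_+$. By \eqref{eq:cofibre}, $MU\wedge\zeta_{m,2}$ has an equivariant section, and this holds for every $m$. Lemma \ref{lem:AGG} supplies the sections for $|a|\neq 2$, and Lemma \ref{lem:induce} applies.
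\end{proof}

\subsection{Matrices with eigenvalues in a Riemann surface}
By a \emph{chart} we mean an open subset $\Delta\subseteq X$, not necessarily connected, with an injective holomorphic map $z\co\Delta\to\C$. Every finite subset of $X$ lies in a chart.

\begin{construction}
Let $Q_m$ be obtained from the open sets
\[
\{A\in\Mat_m(\C)\mid\operatorname{spec}(A)\subseteq z(\Delta)\}\,,
\]
one for each chart, by gluing along the maps $A\mapsto(z'\circ z^{-1})(A)$. These are defined by holomorphic functional calculus when $\operatorname{spec}(A)\subseteq z(\Delta\cap\Delta')$.
\end{construction}

The gluing maps are biholomorphic and satisfy the cocycle condition. They commute with conjugation, preserve normality and invariant subspaces, and commute with passing to subquotients. The eigenvalues define a continuous map $s\co Q_m\to\SP^m(X)$, and the open set belonging to a chart is $s^{-1}(\SP^m(\Delta))$. Any two points lie in a common such set, and finitely many of these sets cover $Q_m$. Thus $Q_m$ is a complex manifold of dimension $m^2$ on which $U(m)$ acts. The evident map $D_m(X)\to Q_m$ is a continuous injection of a compact space, and it identifies $D_m(X)$ with the subspace of normal elements.

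\begin{lemma}\label{lem:retraction}
There is a $U(m)$-equivariant retraction $r\co Q_m\to D_m(X)$ with $sr=s$.
\end{lemma}

\begin{proof}
Choose charts $\Delta_1,\dots,\Delta_l$ and continuous functions $\rho_i\co\SP^m(X)\to[0,1]$ with support in $\SP^m(\Delta_i)$ such that $\max_i\rho_i=1$ everywhere. Let $H_t$ be the deformation of Lemma \ref{lem:flow}. Define $r_i\co Q_m\to Q_m$ by $r_i(A)=H_{\rho_i(s(A))}(A)$ in the $i$-th chart, and by the identity elsewhere. Each $r_i$ is continuous and equivariant, fixes $D_m(X)$ and satisfies $sr_i=s$. Moreover, $r_i(A)$ is normal if $\rho_i(s(A))=1$. Hence we can take $r=r_l\circ\cdots\circ r_1$.
\end{proof}

Fix $\lambda\in\mathcal P$ and a total order on $I$. A point of $U(m)/U(\lambda)$ is an orthogonal decomposition $V=(V_a)_{a\in I}$ of $\C^m$, or equivalently the flag of subspaces $V_{\leq a}=\bigoplus_{b\leq a}V_b$. We give this space the complex structure of a flag variety and put
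\[
\tilde Q_\lambda=\{(A,V)\in Q_m\times U(m)/U(\lambda)\mid A\text{ preserves every }V_{\leq a}\}\, .
\]
In a chart this is an open subset of the holomorphic vector bundle of flag preserving endomorphisms over the flag variety. So $\tilde Q_\lambda$ is a closed complex submanifold of dimension $m^2$, and the projection
\[
\pi\co\tilde Q_\lambda\to Q_m
\]
is proper, holomorphic and equivariant. For $(A,V)\in\tilde Q_\lambda$ let $A_a$ be the operator induced by $A$ on $V_{\leq a}/V_{<a}\cong V_a$.

\begin{lemma}\label{lem:etale}
If no two of the $A_a$ have a common eigenvalue, then $\pi$ is a local biholomorphism at $(A,V)$.
\end{lemma}

\begin{proof}
Choose disjoint neighbourhoods $O_a\subseteq X$ of the spectra of the $A_a$. For $(A',V')$ near $(A,V)$ the space $V'_{\leq a}$ must be the sum of the generalised eigenspaces of $A'$ with eigenvalues in $\bigcup_{b\leq a}O_b$. So $\pi$ is injective near $(A,V)$. An injective holomorphic map between manifolds of equal dimension is a local biholomorphism.
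\end{proof}

\subsection{Proof of Theorem \ref{thm:splitting}}
We first recall the Gysin map of $\pi$. Embed $U(m)/U(\lambda)$ equivariantly in a real representation $\mathcal H$ of $U(m)$. Then $\tilde Q_\lambda$ is a closed submanifold of $Q_m\times\mathcal H$, bounded in the second coordinate, and its normal bundle $\nu$ satisfies $\nu\oplus T\tilde Q_\lambda\cong\pi^*TQ_m\oplus\mathcal H$. The Pontryagin--Thom collapse therefore gives an equivariant stable map from $(Q_m)_+$ to the Thom spectrum of $\pi^*TQ_m-T\tilde Q_\lambda$. This is an equivariant virtual complex bundle of rank zero, so it has a canonical $MU$-orientation over the Borel construction. Composing with the Thom isomorphism we get a map of $U(m)$-equivariant $MU$-modules
\[
\pi^!\co MU\wedge(Q_m)_+\to MU\wedge(\tilde Q_\lambda)_+\, .
\]
On homotopy groups $\pi^!$ is the usual transverse pullback. It sends the class of a closed stably complex manifold $L$, with a map to $Q_m$ transverse to $\pi$, to the class of $L\times_{Q_m}\tilde Q_\lambda$ with the stable complex structure given by $TL+T\tilde Q_\lambda-TQ_m$.

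Next choose a based map $\phi\co S^1\to S^1$ of degree one which is equal to $1$ outside a compact set $C\subseteq S^1\setminus\{1\}$. Let $g_\lambda$ be the equivariant map
\[
\tilde Q_\lambda\to U(m)\times_{U(\lambda)}\prod_aQ_{\lambda_a}\to U(m)\times_{U(\lambda)}\prod_aD_{\lambda_a}(X)\to W_\lambda\, .
\]
The first arrow records $V$ and the $A_a$, the second is given by the retractions of Lemma \ref{lem:retraction}, and the third is induced by the maps $c_a\circ(\phi\times\phi)$. We define $\theta_\lambda$ as the composite
\[
MU\wedge Y_+\to MU\wedge(Q_m)_+\xrightarrow{\pi^!}MU\wedge(\tilde Q_\lambda)_+\xrightarrow{1\wedge g_\lambda}MU\wedge W_\lambda\, .
\]

\begin{lemma}\label{lem:triangular}
Let $k=f(\lambda)$. The restriction of $\theta_\lambda$ and the collapse $\zeta\co F^kY_+\to W_\lambda$ induce the same homomorphism $MU_*(F^kY)\to\widetilde{MU}_*(W_\lambda)$.
\end{lemma}

\begin{proof}
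For $y\in Y_\lambda$ let $\hat y=(y,V)\in\tilde Q_\lambda$, where $V_a$ is the sum of the eigenspaces of $y$ of type $a$. Since $r$ fixes normal elements, $g_\lambda(\hat y)=\phi_\#\zeta(y)$. Here $\phi_\#$ is the self-map of $W_\lambda$ induced by $\phi$, and it is homotopic to the identity.

Let $\Gamma\subseteq\tilde Q_\lambda$ be the closed set of those $(A,V)$ such that $t_j\in C$ whenever $t$ is an eigenvalue of $A_a$ and $j\in a$. Outside $\Gamma$ the map $g_\lambda$ is constant at the basepoint. Suppose that $(y,V)\in\Gamma$ with $y\in F^kY$. The type of each eigenvalue of $y_a$ contains $a$, while the cardinalities of the types of all eigenvalues add up to at most $k=\sum_a\lambda_a|a|$. Hence each eigenvalue of $y_a$ has type exactly $a$. It follows that $y\in Y_\lambda$ and $(y,V)=\hat y$.

Thus $\pi$ is injective on the compact set $\Gamma\cap\pi^{-1}(F^kY)$, and by Lemma \ref{lem:etale} it is a local biholomorphism at each point of this set. Consequently $\pi$ maps some open neighbourhood $O$ of the set biholomorphically onto an open subset of $Q_m$. As $\pi$ is proper,
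\[
Q'=Q_m\setminus\pi(\Gamma\setminus O)
\]
is an open neighbourhood of $F^kY$. It is the union of the open sets $Q'\cap\pi(O)$ and $Q'\setminus\pi(\Gamma)$. Define $h\co Q'\to W_\lambda$ to be $g_\lambda\circ(\pi|_O)^{-1}$ on the first and the basepoint on the second. The definitions agree on the intersection, and by the preceding paragraphs $h$ restricts to $\phi_\#\zeta$ on $F^kY$.

Take a class in $MU_*(F^kY)$ and represent its image in $MU_*(Q')$ by a smooth map $v\co L\to Q'$ transverse to $\pi$. Let $\tilde v\co\tilde L\to\tilde Q_\lambda$ be the pullback. The projection $\tilde L\to L$ restricts to a diffeomorphism $\tilde v^{-1}(O)\cong v^{-1}(\pi(O))$, which preserves the stable complex structures because $d\pi$ is complex linear. This diffeomorphism identifies $g_\lambda\tilde v$ with $hv$. It also identifies the compact subsets $\tilde v^{-1}(\Gamma)$ and $v^{-1}(\pi(\Gamma))$, outside which these maps are constant. Choose a compact submanifold $L_0\subseteq v^{-1}(\pi(O))$ of codimension zero which contains $v^{-1}(\pi(\Gamma))$ in its interior. Then in $MU_*(W_\lambda,*)$
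\[
[\tilde L,g_\lambda\tilde v]=[(L_0,\partial L_0),hv]=[L,hv]\, .
\]
The left side is the image of our class under $\theta_\lambda$, and the right side is its image under $\phi_\#\zeta\simeq\zeta$.
\end{proof}

We can now prove the theorem by induction on $k$, starting from $F^{-1}Y=\emptyset$. Suppose that $\Theta_{k-1}$ is an equivalence. It factors through $MU\wedge F^kY_+$, so \eqref{eq:cofibre} gives a short exact sequence
\[
0\to MU_*(F^{k-1}Y)\to MU_*(F^kY)\to\bigoplus_{f(\lambda)=k}\widetilde{MU}_*(W_\lambda)\to 0\, .
\]
By Lemma \ref{lem:triangular} the components of $\Theta_k$ with $f(\lambda)=k$ induce the surjection in this sequence. The remaining components induce an isomorphism on its kernel. So $\Theta_k$ is an isomorphism on homotopy groups.\qed

\section{Steenrod powers and the failure of the homology splitting}\label{sec:negative}

In Theorem \ref{thm:B}, (i) implies (ii) because there is a ring map $MU_{(p)}\to H\F_p$. The remaining implication is the following theorem. Throughout this section cohomology has coefficients in $\F_p$.

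\begin{theorem}\label{thm:negative}
Suppose that $\lambda_{a_*}\geq p$ for some $a_*\in I$ with $|a_*|\geq 3$. Then $\zeta_\lambda^*\co\tilde H^*(W_\lambda)\to H^*(F^\lambda Y)$ is not injective.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The isomorphism \eqref{eq:question} exists for $n=1$ by \cite{Miller}, for $m\leq 1$ by \cite{AGG}, and for $n=2$ by applying $H\Z\wedge_{MU}-$ to Theorem \ref{thm:A}. In general \eqref{eq:cofibre} gives
\[
\dim H^*(F^kY)\leq\dim H^*(F^{k-1}Y)+\sum_{f(\lambda)=k}\dim\tilde H^*(W_\lambda)\, .
\]
If $n\geq 3$ and $p\leq m$, then this inequality is strict for $k=mn$, by Theorem \ref{thm:negative} applied to the top subquotient. The asserted inequality follows, and it rules out \eqref{eq:question} by the universal coefficient theorem.
\end{proof}

\subsection{Cohomology classes}
By a class of \emph{weight} $l$ we mean an element of
\[
\tilde H^*\bigl(D_m(S^d)/R_{l-1}D_m(S^d)\bigr)\, .
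\]
For $l\leq m$ it can be restricted to the subspace $\bD_l(S^d)$ determined by $\C^l\subseteq\C^m$. We use two families of such classes.

The first comes from symmetric products, as in \cite[Section 5]{AGG}. Let $d\geq 2$ and let $\iota$ be the fundamental class of $\SP^\infty(S^d)=K(\Z,d)$. Write $\beta$ for the Bockstein and $P^i$ for the reduced powers, with $P^i=\mathrm{Sq}^{2i}$ if $p=2$. By Steenrod's theorem \cite{Dold,Steenrod}, the restrictions $H^*(\SP^\infty(S^d))\to H^*(\SP^l(S^d))$ are surjective. By Nakaoka's theorem \cite{Nakaoka}, the class $P^{p^{j-1}}\cdots P^pP^1\iota$ vanishes on $\SP^{p^j-1}(S^d)$. It therefore comes from a unique class
\[
b_j\in H^{d+2p^j-2}\bigl(\SP^\infty(S^d),\SP^{p^j-1}(S^d)\bigr)\,,
\]
where $b_0=\iota$. Pulling back along $s$, we regard $b_j$ and $\beta b_j$ as classes of weight $p^j$.

\begin{lemma}\label{lem:b}
The restriction of $b_j$ to $\bD_{p^j}(S^d)$ is non-zero. If $d\geq 3$ and $j\geq 1$, then there is a $p$-local stable map from the Moore spectrum $S^{t}\cup_pe^{t+1}$, $t=d+2p^j-2$, to $\bD_{p^j}(S^d)$ along which $b_j$ and $\beta b_j$ pull back non-trivially.
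\end{lemma}

\begin{proof}
Put $k=p^j$. For $d=2$ we have $\SP^l(S^2)=\C P^l$, and $b_j=\iota^k$ generates $H^{2k}(\C P^\infty,\C P^{k-1})$. So $b_j$ pulls back non-trivially along the map $z_k$ of Proposition \ref{prop:bottom}. For $d\geq 3$ the natural map $S^{d-2}\wedge\SP^\infty(S^2)\to\SP^\infty(S^d)$ respects the filtrations and pulls $\iota$ back to the suspension of $\iota$. Hence it pulls $b_j$ back to the suspension of $b_j$. It follows that $b_j$ pulls back non-trivially along the map $z_k^d\co S^t\to\bD_k(S^d)$ of Proposition \ref{prop:order}. For $j\geq 1$ this map is stably annihilated by $\binom{p^j}{p^{j-1}}$, which is divisible by $p$ exactly once. So it extends $p$-locally over the Moore spectrum, where $\beta$ is non-zero on the bottom class.
\end{proof}

The second family comes from $K$-theory, as does the relation that causes the splitting to fail. Note that $R_1D_m(S^d)=\C P^{m-1}_+\wedge S^d$, and let $x$ generate $H^2(\C P^{m-1})$.

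\begin{lemma}\label{lem:ku}
\begin{enumerate}[\upshape(1)]
\item The image of $\beta b_1$ in $H^*(D_m(S^d))$ is zero.
\item Suppose that $0\leq i\leq p-2$, or that $d=1$ and $0\leq i<m$. Then there is a class $\eta_i$ of weight one whose restriction to $R_1D_m(S^d)$ is the $d$-fold suspension of $x^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Segal \cite{Segal} (see also \cite{G24}) the spaces $\bigcup_mD_m(S^d)$ form the connective $K$-theory spectrum $ku$. The maps $s$ give the truncation $ku\to H\Z$, and the subspaces $R_1$ give the standard map $\Sigma^\infty\C P^\infty_+\to ku$. By Adams \cite{Adams61}, \cite[Part III, \S16]{Adams}, the operation $\beta P^1$ annihilates the generator of $H^0(ku;\F_p)$, and for $i\leq p-2$ the component $\mathrm{ch}_i$ of the Chern character comes from $H^{2i}(ku;\Z_{(p)})$. The first fact gives (1). The second gives (2) for $i\leq p-2$, since $\mathrm{ch}_i$ restricts to $\pm c_1^i/i!$ on $\C P^\infty$. Finally $D_m(S^1)=U(m)$, whose cohomology surjects onto that of $\C P^{m-1}_+\wedge S^1$.
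\end{proof}

\subsection{Proof of Theorem \ref{thm:negative}}
For the top subquotient with $m=p$, the two lemmas already show that $\beta b_1$ is a non-zero element of the kernel. In general we multiply $\beta b_1$ by classes that account for the remaining eigenvalues.

\medskip\noindent\emph{Step 1: the choice of classes.}
For every non-empty $a\in I$ we list classes for the sphere $S^a$, of dimension $d=|a|$, whose weights add up to $\lambda_a$. If $d=1$, the list is $\eta_0,\dots,\eta_{\lambda_a-1}$. If $d\geq 2$, let $\sum_jk_jp^j$ be the expansion in base $p$ of $\lambda_a$ when $a\neq a_*$, and of $\lambda_a-p$ when $a=a_*$.
\begin{itemize}
\item If $d$ is even, take $k_j$ copies of $b_j$ for each $j\geq 0$.
\item If $d$ is odd, take $\eta_0,\dots,\eta_{k_0-1}$. For each $j\geq 1$ with $k_j>0$ take also one copy of $b_j$ and $k_j-1$ copies of $\beta b_j$.
\item If $a=a_*$, add one more copy of $\beta b_1$.
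\end{itemize}
In each list no class occurs more than $p-1$ times, and only classes of even degree are repeated. Let $w_1,\dots,w_r$ be the members of all the lists, and let $w_i$ have weight $l_i$ and belong to the list of $a_i$.

\medskip\noindent\emph{Step 2: a class in the kernel.}
Choose disjoint open arcs $J_1,\dots,J_r\subseteq S^1\setminus\{1\}$. Let $\phi_i\co S^1\to S^1$ be a map of degree one which sends $J_i$ homeomorphically onto $S^1\setminus\{1\}$ and everything else to $1$. The maps $c_{a_i}\circ\phi_i^{\times n}\co\T^n\to S^{a_i}$ induce a map
\[
\Phi\co F^\lambda Y_+\to\bigwedge_{i=1}^rG_i\,,\qquad G_i=D_m(S^{a_i})/R_{l_i-1}D_m(S^{a_i})\, .
\]
Say that $i$ \emph{sees} $t\in\T^n$ if $t_j\in J_i$ for all $j\in a_i$. Then $\Phi(y)\neq *$ if and only if each $i$ sees at least $l_i$ eigenvalues of $y$.

For a fixed $t$, the sets $a_i$ for which $i$ sees $t$ are disjoint subsets of the type of $t$. So if $y\in Y_\mu$ and $\Phi(y)\neq *$, then
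\[
f(\mu)\geq\sum_il_i|a_i|=f(\lambda)\, .
\]
As $y\in F^\lambda Y$, this forces $\mu=\lambda$, and equality holds. Thus each $i$ sees exactly $l_i$ eigenvalues, and every eigenvalue of non-empty type is seen. There are $\sum_il_i$ such eigenvalues. Hence each of them is seen by exactly one $i$, and its type is $a_i$.

In particular $\Phi=\bar\Phi\zeta_\lambda$ for a map $\bar\Phi\co W_\lambda\to\bigwedge_iG_i$. Put
\[
w=\bar\Phi^*(w_1\times\cdots\times w_r)\in\tilde H^*(W_\lambda)\, .
\]
The class $\zeta_\lambda^*w$ is a cup product of pullbacks of the images of the $w_i$ in $H^*(D_m(S^{a_i}))$. One of the $w_i$ is $\beta b_1$, so $\zeta_\lambda^*w=0$ by Lemma \ref{lem:ku}(1). It remains to prove that $w\neq 0$.

\medskip\noindent\emph{Step 3: restriction to block diagonal matrices.}
We divide each $\C^{\lambda_a}$, $a\neq\emptyset$, into blocks. For each occurrence of $b_j$ or $\beta b_j$ in the list of $a$ there is a block of size $p^j$. If the list contains $\eta_0,\dots,\eta_{h-1}$ with $h\geq 1$, there is one more block of size $h$, which we call the $\eta$-block. Write $|B|$ for the size of a block $B$ and $a(B)$ for the corresponding element of $I$. Block sum defines a map
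\[
K:=\bigwedge_B\bD_{|B|}(S^{a(B)})\to W_\lambda\,,
\]
and we will show that the pullback $w|_K$ is non-zero.

By Step 2, the set of points of $K$ that $\bar\Phi$ does not send to the basepoint is a finite disjoint union of open sets $\Omega_N$. Here $N=(n_{iB})$ records how many eigenvalues of the block $B$ are seen by $i$. Thus $\sum_Bn_{iB}=l_i$ and $\sum_in_{iB}=|B|$, and $n_{iB}=0$ unless $a_i=a(B)$. Accordingly $w|_K=\sum_Nw_N$, where $w_N$ is the pullback of $w_1\times\cdots\times w_r$ along $K\to\Omega_N^+\to\bigwedge_iG_i$.

Suppose that $w_i$ is $b_j$ or $\beta b_j$ and that $n_{iB}<l_i=p^j$ for all $B$. We claim that $w_N=0$. After applying $s$ to the $i$-th smash factor, the map out of $\Omega_N^+$ factors, in that smash factor, through the addition map
\[
\bigwedge_B\bSP^{n_{iB}}(S^{a_i})\to\SP^\infty(S^{a_i})/\SP^{l_i-1}(S^{a_i})\, .
\]
So it suffices to show that $w_i$ pulls back to zero along this map. By Steenrod's theorem and the K\"unneth formula, the reduced cohomology of the source injects into $H^*(\prod_B\SP^{n_{iB}}(S^{a_i}))$. The image of $w_i$ in $H^*(\SP^\infty(S^{a_i}))$ is primitive and vanishes on each $\SP^{n_{iB}}(S^{a_i})$. Hence it vanishes on the product, which proves the claim.

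So we need only consider those $N$ in which each $i$ sees eigenvalues from a single block. Fix $a$ with $|a|\geq 2$, and note that its $\eta$-block, if present, has size less than $p$. By descending induction on $j\geq 1$, the classes of weight $p^j$ in the list of $a$ are matched bijectively with the blocks of size $p^j$: the larger blocks are already full, and the smaller ones are too small. If $|a|$ is even, the copies of $b_0$ are then matched bijectively with the blocks of size one. If $|a|$ is odd, including the case $|a|=1$, all the $\eta_i$ are assigned to the $\eta$-block.

\medskip\noindent\emph{Step 4: the remaining terms.}
For such an $N$ the map $K\to\bigwedge_iG_i$ is, up to the order of the factors, a smash product of maps defined on the individual blocks. So $w_N$ is a cross product of one class for each block, with the Koszul sign. Since $\phi_i$ is homotopic to the identity, the block matched with $w_i\in\{b_j,\beta b_j\}$ carries the restriction of $w_i$ to $\bD_{p^j}(S^{a_i})$. This is non-zero by Lemma \ref{lem:b}.

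Consider an $\eta$-block of size $h$, put $d=|a(B)|$, and let $T\subseteq U(h)$ be the diagonal torus. The $h$ eigenvalues are seen by $h$ different indices, so the map on this block factors through a collapse
\[
\kappa\co\bD_h(S^d)\to(U(h)/T)_+\wedge(S^d)^{\wedge h}
\]
onto an open subset homeomorphic to $U(h)/T\times(\R^d)^h$. The class $\eta_0\times\cdots\times\eta_{h-1}$ pulls back to a generator of the top cohomology of the target, because $x_2x_3^2\cdots x_h^{h-1}$ generates the top cohomology of $U(h)/T$. We check that $\kappa^*$ is non-zero on this generator. If $d=1$, then $\bD_h(S^1)=\uf_h^+$ is a sphere and $\kappa$ has degree $\pm1$. If $d\geq 3$, precompose $\kappa$ with the natural surjection $(U(h)/T)_+\wedge(S^d)^{\wedge h}\to\bD_h(S^d)$. The preimage of our open subset consists of $h!$ copies of it, permuted by $\Sigma_h$. As $d$ is odd, a transposition reverses the orientations of both $U(h)/T$ and $(\R^d)^h$. So the composite has degree $\pm h!$, which is prime to $p$ because $h<p$.

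Finally let $N_0$ be the matrix which assigns each class to the block created for it. We have just seen that $w_{N_0}\neq 0$. Among the remaining terms, those in the same K\"unneth component as $w_{N_0}$ are obtained by permuting equal classes within a list. Repeated classes have even degree, so each of these terms equals $w_{N_0}$. Their number is a product of factorials of integers less than $p$. Hence $w|_K\neq 0$.\qed

\section{Optimality of the coefficients}\label{sec:optimal}

In this section we prove the three parts of Theorem \ref{thm:D}.

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
A complex orientation gives a ring map $MU\to E$, so one direction follows from Theorem \ref{thm:A}. Conversely, suppose that $\zeta_{m,2}$ has an $E$-section. Together with the map $z_m$ of Proposition \ref{prop:bottom} it gives a composite
\begin{equation}\label{eq:ym}
y_m\co S^{2m}\to\bD_m(S^2)\to E\wedge D_m(\T^2)_+\to E\wedge\SP^m(S^2)=E\wedge\C P^m
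\end{equation}
whose projection to $E\wedge(\C P^m/\C P^{m-1})$ is the unit. If $y_m$ exists for all $m\geq 1$, then by induction over skeleta the $y_m$ define an equivalence $\bigvee_{m\geq 1}\Sigma^{2m}E\to E\wedge\C P^\infty$. Projection to the first summand gives a map $\C P^\infty\to E\wedge\C P^\infty\to\Sigma^2E$ which restricts to the unit on $\C P^1$. This is a complex orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
If $m!$ is a unit, the filtration splits by \cite[Theorem 4.1]{AGG}. Conversely, suppose that it splits over $E$, and let $p\leq m$ be a prime. Fix $a\in I$ with $|a|=3$ and write $R_k=R_kD_m(S^a)$. Let $\lambda(k)\in\mathcal P$ have $\lambda(k)_a=k$ and $\lambda(k)_\emptyset=m-k$. Then $c_a$ identifies $W_{\lambda(k)}$ with $R_k/R_{k-1}$, and $\zeta_{\lambda(k)}$ factors through $R_k\to R_k/R_{k-1}$.

For $0<k<p$ this last map has a $p$-local stable section by \cite[Theorem 4.1]{AGG}. Moreover $\bD_k(S^3)$ is a $\Z_{(p)}$-homology sphere by \cite[Theorem A.4]{AGG}, so the Serre spectral sequence identifies $\tilde H_*(R_k/R_{k-1};\Z_{(p)})$ with the shifted homology of a Grassmannian. It follows that $H_*(R_{p-1};\Z_{(p)})$ is free. The Atiyah--Hirzebruch spectral sequence then collapses, and every mod-$p$ cohomology class of $R_{p-1}$ lifts to $MU_{(p)}$-cohomology.

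Let $\partial\co R_p/R_{p-1}\to\Sigma R_{p-1}$ be the connecting map. By Lemma \ref{lem:ku}(1) we have $\beta b_1=\partial^*\xi$ for some $\xi\in\tilde H^{2p+2}(\Sigma R_{p-1};\F_p)$. Lift $\xi$ to $MU_{(p)}$, let $M=S^{2p+1}\cup_pe^{2p+2}$, and use Lemma \ref{lem:b} to form the composite
\[
M\to\bD_p(S^3)\subseteq R_p/R_{p-1}\xrightarrow{\partial}\Sigma R_{p-1}\to\Sigma^{2p+2}MU_{(p)}\, .
\]
It is non-zero, since it reduces to the pullback of $\beta b_1$. The group of homotopy classes of such maps is $\Z/p$, generated by the pinch map $M\to S^{2p+2}$ followed by the unit. On the other hand, the $E$-section of $\zeta_{\lambda(p)}$ shows that $\partial$ becomes null in $E\wedge\Sigma R_{p-1}$. Therefore
\[
M\to S^{2p+2}\to\Sigma^{2p+2}E\wedge MU_{(p)}
\]
is null. This means that $1\in\pi_0(E\wedge MU_{(p)})$ is divisible by $p$, and so $MU\wedge E\wedge M\simeq *$.

The nilpotence theorem \cite{DHS} says that for a ring spectrum $A$ the kernel of $\pi_*A\to MU_*A$ consists of nilpotent elements. Applied to the unit of $A=E\wedge M\wedge M^\vee$, where $M^\vee$ is the dual of $M$, it gives $A\simeq *$. Hence the $A$-module $E\wedge M$ is trivial, and $p$ is a unit in $\pi_0E$.
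\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(3)]
For $k\geq 1$ we have $C_d(\uf_k)\cong\R^d\times C_d(\mathfrak{su}_k)$, with $U(k)$ acting trivially on $\R^d$. So every $W_\lambda$ is either $S^0$ or a suspension. On classes of degree two $P^1$ is the $p$-th power, and it therefore vanishes on $H^2(\bigvee_\lambda W_\lambda;\F_p)$. Now let $u\in H^2(Y;\F_p)$ be the pullback of $\iota$ along the map $Y\to\SP^m(S^2)$ induced by $c_{\{1,2\}}$. On the subspace $\Hom(\Z^2,U(p))$ of $Y$ the class $P^1u$ restricts to $\zeta_{p,2}^*(b_1)$. This is non-zero by Lemma \ref{lem:b} and Theorem \ref{thm:A}. So $Y_+$ and $\bigvee_\lambda W_\lambda$ are not stably equivalent at $p$.

For $n\geq 3$ the second assertion follows from Theorem \ref{thm:B}. For $n=2$ a section would give, by \eqref{eq:ym}, a $p$-local stable map $y_m\co S^{2m}\to\C P^m$ of degree one. Let $H$ be the hyperplane bundle. The Chern character of $y_m^*(H-1)\in\tilde K(S^{2m})_{(p)}$ takes the value $\pm 1/m!$ on the fundamental class. This value must lie in $\Z_{(p)}$, which contradicts $p\leq m$.
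\end{proof}

\begin{remark}
Two finer questions are not settled here. For $n=2$ and one fixed $m$ we have not characterised the ring spectra over which the filtration splits. Also, if $\lambda$ is not the top element of $\mathcal P$, satisfies condition (iii) of Theorem \ref{thm:B}, and has $\lambda_a\geq p$ for some $a$ with $|a|=2$, then we have not decided in general whether $\zeta_\lambda$ has a section over the $p$-local sphere.
\end{remark}

\appendix
\section{Topology of the space of normal matrices}\label{sec:normal}

Let $N_k\subseteq\Mat_k(\C)$ be the space of normal matrices. Writing $S^2=\C^+$ we have $\bD_k(S^2)=N_k^+$. The first lemma is a special case of a theorem of Neeman \cite{Neeman}, and the flow in it is studied in detail in \cite{NS}. We include the short proof.

\begin{lemma}\label{lem:flow}
There is a $U(k)$-equivariant strong deformation retraction $H_t$, $0\leq t\leq 1$, of $\Mat_k(\C)$ onto $N_k$, with $H_0=id$, which preserves characteristic polynomials.
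\end{lemma}

\begin{proof}
Consider the negative gradient flow $A_t$ of $e(A)=\|[A,A^*]\|^2$. It is equivariant and fixes $N_k=e^{-1}(0)$. As $\nabla e=4[[A,A^*],A]$, it preserves conjugacy classes. Euler's identity $\langle\nabla e,A\rangle=4e$ shows that $\|A_t\|$ does not increase, and that $\|\nabla e\|\geq 4e/\rho$ on the closed ball of radius $\rho$. Hence $e(A_t)\leq\rho^2/(16t)$ on this ball. By the \L ojasiewicz inequality and compactness there are $c>0$ and $0<\vartheta<1$ with $\|\nabla e\|\geq ce^{\vartheta}$ on the ball. So the length of a trajectory after time $t$ is at most $e(A_t)^{1-\vartheta}/(c(1-\vartheta))$. The flow therefore converges uniformly on balls and extends continuously to $t=\infty$. Now reparametrise $[0,\infty]$ by $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:bottom}
Let $k\geq 1$. The map $s\co\bD_k(S^2)\to\bSP^k(S^2)=S^{2k}$ has a section $z_k$, and it induces an isomorphism on stable homotopy groups in degree $2k$.
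\end{proposition}

\begin{proof}
Identify $\SP^k(\C)$ with the space of monic polynomials of degree $k$. Applying $H_1$ to the companion matrix of a polynomial gives a section of $s\co N_k\to\SP^k(\C)$. A section is proper, so it extends to the one-point compactifications.

Let $\mathcal N\subseteq\Mat_k(\C)$ be the variety of nilpotent matrices. Since $N_k$ is a cone, $N_k^+\setminus\{0\}$ is contractible. Lemma \ref{lem:flow} and Alexander duality give
\[
\tilde H_i(N_k^+)\cong H_i(N_k,N_k\setminus\{0\})\cong H_i(\Mat_k(\C),\Mat_k(\C)\setminus\mathcal N)\cong H_c^{2k^2-i}(\mathcal N)
\]
with integer coefficients. The variety $\mathcal N$ is irreducible of complex dimension $k^2-k$. So this group is zero for $i<2k$ and is $\Z$ for $i=2k$. By the Hurewicz theorem the stable homotopy group in degree $2k$ is $\Z$, and $s$ maps it onto $\pi_{2k}^s(S^{2k})=\Z$.
\end{proof}

For $d\geq 3$ let $\tau\co S^{d-2}\wedge\bD_k(S^2)\to\bD_k(S^d)$ be the map which, for $t\in S^{d-2}$, replaces each eigenvalue $z$ by $t\wedge z$.

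\begin{proposition}\label{prop:order}
Let $d\geq 3$ and $0<l<k$. The stable homotopy class of
\[
z_k^d=\tau\circ(1\wedge z_k)\co S^{d+2k-2}\to\bD_k(S^d)
\]
is annihilated by $\binom kl$.
\end{proposition}

\begin{proof}
Write $\oplus\co\bD_l(Z)\wedge\bD_{k-l}(Z)\to\bD_k(Z)$ for block sum. Multiplication of monic polynomials $\SP^l(\C)\times\SP^{k-l}(\C)\to\SP^k(\C)$ has degree $\binom kl$. So by Proposition \ref{prop:bottom} the map $\oplus\circ(z_l\wedge z_{k-l})$ is stably homotopic to $\binom klz_k$. The composite $\tau\circ(1\wedge\oplus)$ equals $\oplus\circ(\tau\wedge\tau)$ precomposed with the diagonal $S^{d-2}\to S^{d-2}\wedge S^{d-2}$. This diagonal is null-homotopic for $d\geq 3$.
\end{proof}

\end{document}
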